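\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pq}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\low}{\mathrm{low}}

\title[Short proofs of cutoff for the averaging process]{Short proofs of cutoff for the averaging process\\ on the hypercube and complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60J27.}
\keywords{averaging process; cutoff phenomenon; Fourier splitting}

\begin{document}

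\begin{abstract}
Caputo, Quattropani and Sau proved that the averaging process has cutoff, in $L^1$ and in $L^2$, on the hypercube and on complete bipartite graphs. We give short, self-contained proofs of their three theorems. On the hypercube, the upper bound follows from two applications of one differential inequality, which separates low from high Fourier modes. The same argument also yields the cutoff profiles. On complete bipartite graphs we use a collision count for $L^1$ and a $2\times2$ linear system for $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n$ vertices, and let $\xi$ be a probability vector on $V$. The edges ring at the times of independent Poisson processes of rate $1$, and at each ring the two endpoints share their total mass equally. The resulting random probability vector $\eta_t$, with $\eta_0=\xi$, is the \emph{averaging process}. It tends to the uniform distribution $\pi$. Writing $\|\cdot\|_p$ for the norm of $L^p(\pi)$, we measure this convergence by
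\[
\cD_p(t):=\sup_\xi\,\E_\xi\left[\Big\|\frac{\eta_t}{\pi}-1\Big\|_p^p\right],\qquad p=1,2.
\]

Aldous and Lanoue \cite{AL} established the basic properties of the process. Cutoff was first proved on the complete graph \cite{CDSZ}, and it fails on finite-dimensional graphs \cite{QS}. General bounds can be found in \cite{MSW}, and random regular graphs are treated in \cite{CQS26,YZ}. The three theorems below are the main results of Caputo, Quattropani and Sau \cite{CQS23}. Our purpose is to prove them by elementary means.

The first concerns the hypercube, where the process mixes at the same time as the random walk.

\begin{theorem}[Hypercube: cutoff in $L^1$ and $L^2$]\label{th:cube}
Let $G=\{0,1\}^d$ and $T(a):=\frac12\log d+a$. Then
\[
\lim_{a\to\infty}\limsup_{d\to\infty}\cD_p(T(a))=0,\qquad p=1,2,
\]
while
\[
\lim_{a\to-\infty}\liminf_{d\to\infty}\cD_1(T(a))=2,\qquad
\lim_{a\to-\infty}\liminf_{d\to\infty}\cD_2(T(a))=+\infty.
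\]
\end{theorem}

In the other two, $G=K_{m,n-m}$, and $m=m(n)$ is any sequence with $1\le m\le n/2$.

\begin{theorem}[Complete bipartite graphs: cutoff in $L^1$]\label{th:L1}
Let
\[
T(a):=\frac{n}{2(n-m)}\,\frac{\log_2n}{m}+a\,\frac{\sqrt{\log n}}{m}.
\]
Then
\[
\lim_{a\to\infty}\limsup_{n\to\infty}\cD_1(T(a))=0,\qquad
\lim_{a\to-\infty}\liminf_{n\to\infty}\cD_1(T(a))=2.
\]
\end{theorem}

\begin{theorem}[Complete bipartite graphs: cutoff in $L^2$]\label{th:L2}
For $b\in[0,\frac12]$, put
\[
B(b):=\sqrt{9-32b+32b^2},\qquad D(b):=\frac{3-4b-B(b)}{2B(b)}.
\]
Let $\theta:=\frac{n}{8m}\big(3-B(\frac mn)\big)$ and $T(a):=\frac{\log n+a}{\theta m}$. If $m/n\to b$, then
\[
\lim_{n\to\infty}\cD_2(T(a))=(1+D(b))\,e^{-a},\qquad a\in\R.
\]
\end{theorem}

Section \ref{sec:general} contains the only general lemma we need, followed by a comparison with earlier arguments. Theorems \ref{th:cube}, \ref{th:L1} and \ref{th:L2} are proved in Sections \ref{sec:cube}, \ref{sec:L1} and \ref{sec:L2}. No result from the papers cited is used as an input.

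\section{General facts on arbitrary graphs}\label{sec:general}

\subsection{First and second moments}
Let $L\psi(x):=\frac12\sum_{y\sim x}(\psi(y)-\psi(x))$ be the generator of the random walk that crosses each edge at rate $\frac12$. Let $\pi^\xi_t$ be its law at time $t$ when it starts from $\xi$. We write
\[
\eta(\psi):=\sum_{x\in V}\eta(x)\psi(x),\qquad Q(\eta):=\sum_{xy\in E}(\eta(x)-\eta(y))^2,\qquad
N(t):=\E_\xi\Big\|\frac{\eta_t}\pi-1\Big\|_2^2,
\]
and often drop the subscript $\xi$. Note that $0\le N(t)\le n$. The following identities are standard; the first two go back to \cite{AL}.

\begin{lemma}\label{lem:moments}
For every $\xi$, we have $\E\eta_t=\pi^\xi_t$ and
\begin{equation}\label{eq:energy}
N'(t)=-\frac n2\,\E\,Q(\eta_t).
\end{equation}
If $L\psi=-\lambda\psi$, then $A(t):=\E[\eta_t(\psi)^2]$ satisfies
\begin{equation}\label{eq:mode}
A'(t)=-2\lambda A(t)+\frac14\,\E\sum_{xy\in E}(\eta_t(x)-\eta_t(y))^2(\psi(x)-\psi(y))^2.
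\end{equation}
\end{lemma}

\begin{proof}
For any $\psi$, a ring at $xy$ changes $\eta(\psi)$ by
\[
\delta_{xy}=-\tfrac12(\eta(x)-\eta(y))(\psi(x)-\psi(y)),
\]
and $\sum_{xy\in E}\delta_{xy}=\eta(L\psi)$. This gives $\E\eta_t=\pi_t^\xi$. The same ring changes $\eta(\psi)^2$ by $2\eta(\psi)\delta_{xy}+\delta_{xy}^2$, and summing over the edges gives \eqref{eq:mode}. Finally, it lowers $\|\eta/\pi-1\|_2^2=n\sum_z\eta(z)^2-1$ by $\frac n2(\eta(x)-\eta(y))^2$, which gives \eqref{eq:energy}.
\end{proof}

By Jensen's inequality, the first assertion implies
\begin{equation}\label{eq:jensen}
\cD_p(t)\ge\Big\|\frac{\pi_t^\xi}\pi-1\Big\|_p^p\qquad\text{for every }\xi.
\end{equation}

\subsection{Comparison with earlier proofs}

\subsubsection{Hypercube}
The proof in \cite{CQS23}, the only earlier one we know of, reduces the upper bound to the $L^2$-mixing of an Ehrenfest urn with a slow bond. It then combines the hitting-time characterization of $L^2$-mixing from \cite{HP}, a log-Sobolev estimate, the spectral formula for birth-and-death hitting times, eigenvalue interlacing, a weighted Hardy inequality and fine binomial estimates.

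We replace all of this by Parseval's identity and Gr\"onwall's inequality. The device of splitting an energy inequality into low and high frequencies is due to Nash \cite{Nash}, and Schonbek \cite{Sch} developed it for the Navier--Stokes equations under the name of Fourier splitting. For the averaging process on tori, Sau \cite{Sau} controlled the fluctuations of $\eta_t$ through the mean Dirichlet form, by means of a renewal equation. Our use of \eqref{eq:mode} is in the same spirit, but a crude bound on its last term is enough. The lower bound is the classical one for the random walk, as in \cite{CQS23}.

\subsubsection{Complete bipartite graphs}
For $L^1$ we keep the plan of \cite{CDSZ,CQS23}: discard the mass that has not been halved often enough, and apply the $L^2$-contraction of \cite{AL} to the rest. In \cite{CQS23} this is done with a discretized process in which colliding chunks of mass are killed. We use two tagged particles instead, an idea taken from \cite{AL,CQS24}; see also the size-biased criterion of \cite{YZ}. What makes the proof short is that the expected number of collisions is bounded in one line, and the number of halvings is controlled by one martingale.

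For $L^2$, the argument of \cite{CQS23} applies the Weyl and Davis--Kahan perturbation theorems to a five-state chain. The limiting $2\times2$ block found there is, up to conjugation and scaling, our matrix $J$ in Section \ref{sec:L2}. We obtain it directly, with a remainder of known sign, so no spectral perturbation theory is needed.

\section{Mixing on the hypercube}\label{sec:cube}

Let $G=\{0,1\}^d$, so that $n=2^d$. For $S\subset\{1,\dots,d\}$ let $\chi_S(x):=(-1)^{\sum_{i\in S}x_i}$. These functions form an orthonormal basis of $L^2(\pi)$, and $L\chi_S=-|S|\chi_S$. All sums over $S$ below exclude $S=\emptyset$. Set
\[
A_S(t):=\E[\eta_t(\chi_S)^2]\in[0,1],\qquad F(t):=\sum_Se^{-2|S|t}=(1+e^{-2t})^d-1.
\]

\subsection{Splitting the Fourier modes}
The next estimate says that the averaging process lags behind the random walk by a bounded time.

\begin{proposition}\label{pr:main}
For all $d\ge1$, all $\xi$ and all $t\ge0$,
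\[
N(t+20)\le F(t)+3\,(0.97)^d.
\]
\end{proposition}

\begin{proof}
Call $S\neq\emptyset$ \emph{low} if $|S|\le d/10$. Let $\ell$ be the number of low sets, and let $N_\low:=\sum_{S\text{ low}}A_S$. The reason for the threshold $d/10$ is that it makes $\ell$ much smaller than $\sqrt n$:
\begin{equation}\label{eq:count}
\ell+1\le9^{d/10}\sum_{j=0}^d\binom dj9^{-j}\le(1.39)^d,
\qquad\text{so}\qquad\frac{(\ell+1)^2}{n}\le(0.97)^d.
\end{equation}

\emph{Step 1: the low modes control the energy.}
Since $\frac n2Q(\eta)=\langle\eta/\pi,-L(\eta/\pi)\rangle_{L^2(\pi)}$, Parseval's identity and \eqref{eq:energy} give
\begin{equation}\label{eq:parseval}
N=\sum_SA_S,\qquad N'=-\sum_S|S|A_S\le-\frac d{10}\,(N-N_\low).
\end{equation}
Integrating over $[t,t+10]$ and using $N\le2^d$, we obtain
\begin{equation}\label{eq:split}
N(t+10)\le(2/e)^d+\sup_{s\ge t}N_\low(s),\qquad t\ge0.
\end{equation}
As $N_\low\le\ell$ at all times, the case $t=0$ shows that
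\begin{equation}\label{eq:burn}
N(10)\le\ell+1.
\end{equation}

\emph{Step 2: after time $10$, each mode receives little noise.}
We have $(\chi_S(x)-\chi_S(y))^2\le4$, so \eqref{eq:mode} and \eqref{eq:energy} yield
\[
A_S'\le-2|S|A_S+\frac2n\,(-N').
\]
Here $-N'\ge0$, and its integral over $[10,\infty)$ is at most $N(10)$. Therefore
\[
A_S(s)\le e^{-2|S|(s-10)}+\frac2n\,N(10),\qquad s\ge10.
\]
Summing over the $\ell$ low sets and using \eqref{eq:burn}, we get
\[
\sup_{s\ge t+10}N_\low(s)\le F(t)+\frac{2(\ell+1)^2}n.
\]
Now apply \eqref{eq:split} again, with $t+10$ in place of $t$, and conclude by \eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem \ref{th:cube}}
As $d\to\infty$, we have $F(T(a))\to\exp(e^{-2a})-1$. By Proposition \ref{pr:main},
\[
\limsup_{d\to\infty}\cD_2(T(a))\le\exp\big(e^{-2(a-20)}\big)-1,
\]
which tends to $0$ as $a\to\infty$. Since $\cD_1\le\cD_2^{1/2}$, both upper bounds follow.

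For the lower bounds, use \eqref{eq:jensen} with $\xi=\IND_0$ and $t=T(a)$. Under $\pi_t:=\pi_t^\xi$, the $\chi_{\{i\}}$ are independent signs of mean $e^{-t}$. Hence
\[
\cD_2(t)\ge\|\pi_t/\pi-1\|_2^2=F(t),
\]
which settles $p=2$. Next, $\psi:=d^{-1/2}\sum_i\chi_{\{i\}}$ has mean $e^{-a}$ under $\pi_t$, mean $0$ under $\pi$, and variance at most $1$ under both. With $\Gamma:=\{\psi\ge e^{-a}/2\}$, Chebyshev's inequality gives
\[
\cD_1(t)\ge2\big(\pi_t(\Gamma)-\pi(\Gamma)\big)\ge2(1-8e^{2a}).
\]
As $\cD_1\le2$, this settles $p=1$. \qed

\subsection{The cutoff profiles}
This subsection is a complement and is not needed for the three theorems. Applied to the variances, the same two steps show that the limit profiles are those of the random walk, whose total variation profile was found in \cite{DGM}. Let $\Phi$ be the standard normal distribution function.

\begin{proposition}\label{pr:profile}
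For every $a\in\R$, as $d\to\infty$,
\[
\cD_2(T(a))\to\exp(e^{-2a})-1,\qquad\cD_1(T(a))\to4\Phi(e^{-a}/2)-2.
\]
\end{proposition}

\begin{proof}
For fixed clocks, $\eta_t$ is linear in $\xi$. By convexity and symmetry, $\xi=\IND_0$ is therefore a worst initial condition. For this $\xi$, put
\[
R_S(t):=\operatorname{Var}\eta_t(\chi_S)=A_S(t)-e^{-2|S|t},\qquad
R:=\sum_SR_S=N-F=\E\Big\|\frac{\eta_t-\pi_t}{\pi}\Big\|_2^2,
\]
and $H(t):=\sum_S|S|e^{-2|S|t}=de^{-2t}(1+e^{-2t})^{d-1}$. By \eqref{eq:parseval} and $F'=-2H$,
\[
R'=-\sum_S|S|R_S+H\le-\frac d{10}\Big(R-\sum_{S\text{ low}}R_S-\frac{10}dH\Big).
\]
The $d$ directions contribute equally to $\E\,Q(\eta_t)$, so \eqref{eq:mode} becomes
\[
R_S'=-2|S|R_S+\frac{2|S|}{dn}\,(-N'),\qquad R_S(0)=0.
\]
Treating the source separately on $[0,10]$ and on $[10,s]$, we find
\[
R_S(s)\le\frac{2|S|}d\,e^{-2|S|(s-10)}+\frac2n\,N(10),\qquad s\ge10.
\]
Exactly as in Proposition \ref{pr:main}, it follows that
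\[
R(t+20)\le\frac{12}d\,H(t)+3\,(0.97)^d.
\]
Thus $R(T(a))=O(1/d)$ for fixed $a$, and it remains to find the limits for $\pi_t$ at $t=T(a)$.

For $p=2$ this was done above. For $p=1$, the density $\pi_t/\pi$ is an increasing function of $\psi$, so
\[
\|\pi_t/\pi-1\|_1=2\sup_{r\in\R}\big(\pi_t(\psi\ge r)-\pi(\psi\ge r)\big).
\]
By the central limit theorem, this tends to $2\sup_r(\Phi(r)-\Phi(r-e^{-a}))=4\Phi(e^{-a}/2)-2$.
\end{proof}

\section{$L^1$-mixing on complete bipartite graphs}\label{sec:L1}

From now on $G$ is complete bipartite, with parts $\cC_1$ and $\cC_2$ of sizes $m$ and $k:=n-m\ge m$. We record two facts. First, a direct check gives
\begin{equation}\label{eq:eigen}
L\psi=-\frac n2\,\psi\qquad\text{for }\psi=\IND_{\cC_1}-\frac mn.
\end{equation}
Second, $v=\eta-\pi$ has sum zero, so
\[
Q(\eta)=k\sum_{x\in\cC_1}v(x)^2+m\sum_{y\in\cC_2}v(y)^2+2\Big(\sum_{x\in\cC_1}v(x)\Big)^2\ge m\sum_{x\in V}v(x)^2.
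\]
By \eqref{eq:energy}, this yields the Aldous--Lanoue contraction
\begin{equation}\label{eq:AL}
N(s)\le e^{-ms/2}N(0),\qquad s\ge0.
\end{equation}

\subsection{Tagged particles}
Place a particle at $X_0\sim\xi$. Whenever an edge containing its position rings, toss a fresh fair coin to decide which endpoint it occupies next. Let $X_t$ be its position at time $t$, and $\alpha_t$ the number of coins tossed by then. Write $\Pq$ for the conditional probability given the clocks. By induction on the rings,
\[
\Pq(X_t=x)=\eta_t(x).
\]
Let $\gamma:=2mk/n$, and note that $m\le\gamma\le2m$.

\begin{lemma}\label{lem:count}
For all $\xi$ and $t\ge0$, we have $\E[(\alpha_t-\gamma t)^2]\le18\gamma t+44$.
\end{lemma}

\begin{proof}
Let $\kappa:=2(k-m)/n\in[0,2]$. The process $\alpha_t+\kappa\IND_{\cC_1}(X_t)$ has drift $k(1-\kappa/2)=\gamma$ when $X_t\in\cC_1$, and drift $m(1+\kappa/2)=\gamma$ when $X_t\in\cC_2$. Hence
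\[
M_t:=\alpha_t-\gamma t+\kappa\big(\IND_{\cC_1}(X_t)-\IND_{\cC_1}(X_0)\big)
\]
is a martingale of finite variation with $M_0=0$. It jumps only when $\alpha$ does, and by at most $3$. So $\E M_t^2\le9\,\E\alpha_t\le9(\gamma t+2)$. The claim follows because $|\alpha_t-\gamma t-M_t|\le2$.
\end{proof}

\begin{lemma}\label{lem:collision}
For all $\xi$ and $t\ge0$, the random vector $\zeta(x):=\Pq(X_t=x,\ \alpha_t\ge\log_2n)$ satisfies
\[
\E\|\zeta/\pi\|_2^2\le mt+3.
\]
\end{lemma}

\begin{proof}
Let $Y$ be a second particle that uses the same clocks, with an independent starting point of law $\xi$ and independent coins. Then
\[
\E\|\zeta/\pi\|_2^2=n\,\E\sum_x\zeta(x)^2\le n\,\Prob(X_t=Y_t,\ \alpha_t\ge\log_2n).
\]
If $X_t=Y_t$, then either the two trajectories agree on all of $[0,t]$, or there is a \emph{collision}, that is, a time $s\le t$ with $X_{s-}\ne Y_{s-}$ and $X_s=Y_s$.

Given the clocks and the trajectory of $X$, the first alternative has probability at most $2^{-\alpha_t}$. This is at most $1/n$ when $\alpha_t\ge\log_2n$.

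Collisions occur at rate $\frac12$ while the particles are adjacent, and at no other time. When they are adjacent, one of them is in $\cC_1$. By \eqref{eq:eigen}, each particle is in $\cC_1$ at time $s$ with probability at most $\frac mn+e^{-ns/2}$. So the expected number of collisions is at most
\[
\int_0^t\Big(\frac mn+e^{-ns/2}\Big)\,\dd s\le\frac{mt+2}n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:L1}}
Fix $a\ne0$ and let $t=T(a)$, so that $\gamma t=\log_2n+a\frac\gamma m\sqrt{\log n}$. By Lemma \ref{lem:count} and Chebyshev's inequality, there is an absolute constant $C$ such that, for all large $n$ and all $\xi$,
\begin{equation}\label{eq:cheb}
\Prob\Big(|\alpha_t-\gamma t|\ge\frac{|a|}2\sqrt{\log n}\Big)\le\frac C{a^2}.
\end{equation}

\emph{Lower bound.}
Let $a<0$, let $\xi$ be a Dirac mass, and put $h:=\log_2n-\frac{|a|}2\sqrt{\log n}$. By \eqref{eq:cheb}, $\Prob(\alpha_t>h)\le C/a^2$. Given the clocks, a possible trajectory that uses $j$ coins has probability $2^{-j}$. Thus $\eta_t(X_t)\ge2^{-\alpha_t}$. The set $\Gamma:=\{x:\eta_t(x)\ge2^{-h}\}$ therefore satisfies $\eta_t(\Gamma)\ge\Pq(\alpha_t\le h)$, and it has at most $2^h=o(n)$ elements. Consequently,
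\[
\cD_1(t)\ge2\,\E[\eta_t(\Gamma)-\pi(\Gamma)]\ge2-\frac{2C}{a^2}-o(1).
\]

\emph{Upper bound.}
Let $a>0$ and let $\xi$ be arbitrary. Take $\zeta\le\eta_t$ from Lemma \ref{lem:collision}, and call its total mass $z$. By \eqref{eq:cheb},
\[
\E[1-z]=\Prob(\alpha_t<\log_2n)\le C/a^2.
\]
Put $s:=a\sqrt{\log n}/m$, so that $t+s=T(2a)$. Let $\zeta_s$ be obtained from $\zeta$ by performing the updates in $(t,t+s]$. Then $\eta_{t+s}-\zeta_s$ is nonnegative with total mass $1-z$, whence
\[
\Big\|\frac{\eta_{t+s}}\pi-1\Big\|_1\le2(1-z)+\Big\|\frac{\zeta_s}\pi-z\Big\|_2.
\]
Conditionally on the clocks up to time $t$, apply \eqref{eq:AL} to $\zeta/z$; if $z=0$ there is nothing to estimate. Using $\|\zeta/\pi-z\|_2\le\|\zeta/\pi\|_2$ and Lemma \ref{lem:collision}, we get
\[
\cD_1(T(2a))\le\frac{2C}{a^2}+\Big(e^{-a\sqrt{\log n}/2}\,(mt+3)\Big)^{1/2}=\frac{2C}{a^2}+o(1),
\]
because $mt=O(\log n)$. Letting $|a|\to\infty$ in the two bounds completes the proof. \qed

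\section{$L^2$-mixing on complete bipartite graphs}\label{sec:L2}

\subsection{A closed system}
With $v_t:=\eta_t-\pi$, define
\[
U_i(t):=\E\sum_{x\in\cC_i}v_t(x)^2,\qquad U:=U_1+U_2=\frac Nn,\qquad
W(t):=\E\Big[\Big(\sum_{x\in\cC_1}v_t(x)\Big)^2\Big].
\]
A ring at $xy$ replaces both $v(x)^2$ and $v(y)^2$ by $\frac14(v(x)+v(y))^2$. Summing over the edges, and using that the sums of $v$ over $\cC_1$ and $\cC_2$ are opposite, we obtain
\begin{equation}\label{eq:system}
\begin{pmatrix}U_1\\U_2\end{pmatrix}'=J\begin{pmatrix}U_1\\U_2\end{pmatrix}-\frac W2\begin{pmatrix}1\\1\end{pmatrix},
\qquad J:=\frac14\begin{pmatrix}-3k&m\\k&-3m\end{pmatrix}.
\end{equation}
Moreover, $W=\E[\eta_t(\psi)^2]$ for the eigenfunction $\psi$ in \eqref{eq:eigen}, which changes by $1$ across every edge. So \eqref{eq:mode} and \eqref{eq:energy} give
\begin{equation}\label{eq:W}
W'=-nW-\tfrac12U'.
\end{equation}

Write $\beta:=m/n$ and $B:=B(\beta)\in[1,3]$. The matrix $J$ has trace $-3n/4$ and determinant $mk/2$. Its eigenvalues are thus $-\rho$ and $-\rho_+$, where
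\[
\rho=\frac n8(3-B)=\theta m\le\frac n4,\qquad\rho_+=\frac n8(3+B)\ge\frac n2.
\]
Let $\phi_i(t)$ be the sum of the $i$-th column of $e^{tJ}$. Since $\phi_i(0)=1$, $\phi_1'(0)=-k/2$ and $\phi_2'(0)=-m/2$, we have
\[
\phi_i(t)=e^{-\rho_+t}+c_i\big(e^{-\rho t}-e^{-\rho_+t}\big),
\]
with
\[
0\le c_1=\frac{\rho_+-k/2}{\rho_+-\rho}\le c_2=\frac{\rho_+-m/2}{\rho_+-\rho}=\frac{3+B-4\beta}{2B}=1+D(\beta)=:c.
\]
Here $1\le c\le2$, because $(3-4\beta)^2-B^2=8\beta(1-2\beta)\ge0$ and $B\ge1$. Using also $\rho_+\ge2\rho$, we conclude that
\begin{equation}\label{eq:phi}
0\le\phi_1(t)\le\phi_2(t)\le ce^{-\rho t},\qquad e^{\rho t}\phi_2(t)\ge c-e^{-\rho t}.
\end{equation}

\subsection{Proof of Theorem \ref{th:L2}}
Variation of constants in \eqref{eq:system} gives
\begin{equation}\label{eq:duhamel}
U(t)=\phi_1(t)U_1(0)+\phi_2(t)U_2(0)-\frac12\int_0^t(\phi_1+\phi_2)(t-s)\,W(s)\,\dd s.
\end{equation}
Since $W\ge0$ and $U(0)\le1$, it follows from \eqref{eq:phi} that
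\begin{equation}\label{eq:upper}
e^{\rho t}U(t)\le c\qquad\text{for all }\xi\text{ and }t\ge0.
\end{equation}

For the reverse inequality, note that by \eqref{eq:W} the nonnegative function $e^{\rho s}(W+U/2)$ has derivative $e^{\rho s}(\rho U/2-(n-\rho)W)$. Integrating, and using \eqref{eq:upper} with $c\le2$,
\[
(n-\rho)\int_0^te^{\rho s}W(s)\,\dd s\le W(0)+\frac{U(0)}2+\frac\rho2\int_0^te^{\rho s}U(s)\,\dd s\le\frac32+\rho t.
\]
Now let $\xi$ be a Dirac mass in $\cC_2$, so that $U_2(0)\ge(1-1/n)^2$. By \eqref{eq:duhamel} and \eqref{eq:phi},
\begin{equation}\label{eq:lower}
e^{\rho t}U(t)\ge\Big(1-\frac1n\Big)^2\big(c-e^{-\rho t}\big)-\frac{3+2\rho t}{n-\rho}.
\end{equation}

At $t=T(a)$ we have $\rho t=\log n+a$, and hence $N(t)=e^{-a}e^{\rho t}U(t)$. Thus \eqref{eq:upper} and \eqref{eq:lower} show that, for fixed $a$ and uniformly in $m$,
\[
\cD_2(T(a))=\big(1+D(m/n)\big)e^{-a}+O\Big(\frac{\log n}n\Big).
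\]
The theorem follows from the continuity of $D$. \qed

\begin{remark}
The ranges $\frac12\le\theta\le\frac23$ and $0\le D\le\frac{\sqrt6-2}4$ recorded in \cite{CQS23} are quickly checked. The two lower bounds are equivalent to $c\ge1$. The upper bounds follow from $\theta=4(1-\beta)/(3+B)$ together with the identities
\[
B^2-(3-6\beta)^2=4\beta(1-\beta),\qquad 3B^2-2(3-4\beta)^2=(3-8\beta)^2.
\]
\end{remark}

\end{document}
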